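# Universality of the Quasi-Fuchsian Generating Functional in CFT on Higher Genus Riemann Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact Riemann surface of genus $g>1$ the Conformal Ward Identity has infinitely many solutions. Aldrovandi and Takhtajan constructed one from quasi-Fuchsian deformations and conjectured that it is universal. We give this conjecture a precise form and prove it: in every theory with extensive free energy, their functional is the chiral part of the free energy per sheet, taken over all finite coverings. For the Ising model, and for the $c=1$ circle and orbifold theories away from the self-dual radius, we prove that the generating functionals themselves converge to it on an explicit ball of Beltrami coefficients. For holomorphically factorized theories this stronger statement is false.

## 1. Introduction

In a two-dimensional Conformal Field Theory (CFT) of central charge $c$, the correlation functions of the stress-energy tensor $\mathbf T(z)$ are generated by a functional of a Beltrami coefficient $\mu$,
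$$\exp\{-W[\mu]\}=\Big\langle\exp\Big(-\frac1\pi\int\mu\,\mathbf T\,d^2z\Big)\Big\rangle ,$$
where $d^2z$ is Lebesgue measure. Conformal symmetry is expressed by the Ward identity
$$(\bar\partial-\mu\partial-2\mu_z)\frac{\delta W}{\delta\mu(z)}=\frac c{12\pi}\mu_{zzz}.\tag{1.1}$$
On the sphere this equation determines $W$, which therefore depends on the theory only through $c$.

Let $X=\Gamma\backslash\mathbb H$ be a compact Riemann surface of genus $g>1$, and let $\mu$ be a smooth Beltrami coefficient on $X$ with $\|\mu\|_\infty<1$. Let $f$ be the normalized quasi-conformal map of $\mathbb C$ with dilatation $\mu$ in $\mathbb H$ and $0$ in the lower half-plane. Denote its Schwarzian derivative by $T[\mu]=\{f,z\}$. Aldrovandi and Takhtajan [AT1] solved (1.1) on $X$ by
$$W[\mu]=\frac c{12\pi}\int_0^1dt\int_XT[t\mu]\,\mu\,d^2z.\tag{1.2}$$
From now on $W$ denotes this functional.

One may add to $W$ any holomorphic function of the point $[\mu]$ of the Teichmüller space $\mathcal T(X)$, and a given CFT does add such a function. It was conjectured in [AT1], after Theorem C there, that (1.2) nevertheless describes something common to all theories of central charge $c$. In what sense was left open.

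The sequel [AT2] recasts the action in Deligne cohomology. Other functionals were proposed in [Zu, La], and Virasoro conformal blocks are constructed from Liouville theory in [BGKRX]. To our knowledge, no earlier result recovers (1.2) from the partition function of a general CFT. We show that it arises as a thermodynamic limit.

By a *theory of central charge* $c\in\mathbb R$ we mean a function $Z(h)$ of closed oriented Riemannian surfaces of all genera $g>1$ that is invariant under oriented isometries and satisfies
$$Z(e^uh)=e^{cA(h,u)}Z(h),\qquad A(h,u)=\frac1{96\pi}\int\big(|du|_h^2+4K_hu\big)\,dv_h .$$
Here $K_h$ is the Gaussian curvature. Set $L(h)=A(h,u)$, where $e^uh$ has curvature $-1$. Then
$$Z(h)=e^{-cL(h)}\hat Z([h]),\tag{1.3}$$
with $\hat Z$ a function on moduli space.

The source $\mu$ enters through the metric
$$h_\mu=\rho\,|dz+\mu\,d\bar z|^2,\qquad\rho=(\operatorname{Im}z)^{-2}.$$
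The *chiral part* of a functional $\Phi[\mu]$ is the series $\sum_{j\ge1}\frac1{j!}\partial_t^j\Phi[t\mu]\big|_{t=0}$, with $t$ complex. The generating functional $W^Z_X$ of the theory is the chiral part of $-\log Z(h_\mu)$.

A *covering* $p:Y\to X$ will be finite, connected and unramified. We index coverings by the finite index subgroups of $\Gamma$, directed by reverse inclusion. Define the free energy per sheet by
$$F(h)=-\lim_{\epsilon\to0}\ \limsup_p\ \frac1{\deg p}\ \sup\big\{\log|Z(h')|:\ \|h'-p^*h\|_{C^2}\le\epsilon\big\},\tag{1.4}$$
where the norm is taken with respect to $p^*h$. The small perturbation prevents accidental zeros of $Z$ from affecting the limit.

The *polarization* of a real-analytic function $\Phi(x)$ on Teichmüller space is the function $\Phi(x,\bar y)$, holomorphic in $x$ and antiholomorphic in $y$, with $\Phi(x,\bar x)=\Phi(x)$. Let $d_T$ be the Teichmüller distance. We say that $Z$ satisfies the *Lee–Yang condition* if $\hat Z>0$ and there are $r_0,C>0$ with the following property. In every genus, $\log\hat Z$ has a polarization bounded by $C(g-1)$ on the pairs $x,y$ with systoles greater than $1$ and $d_T(x,y)<r_0$.

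**Theorem A.** *Let $Z$ be any theory of central charge $c$.*

*(i) There is a constant $\kappa\in[-\infty,\infty]$, depending only on $Z$, such that*
$$F(h)=cL(h)-\kappa(g-1)$$
*for all metrics on all surfaces. If the free energy is extensive, that is, if $\kappa$ is finite, then on every $X$ the chiral part of $F(h_\mu)$ converges for all $\|\mu\|_\infty<1$ and equals $W[\mu]$.*

*(ii) Suppose that $Z$ satisfies the Lee–Yang condition and that $\lim_p\log\hat Z(Y)/\deg p$ exists for one surface. Then on every $X$*
$$\lim_p\frac1{\deg p}W^Z_Y[p^*\mu]=W[\mu],$$
*uniformly for $\|\mu\|_\infty\le k<\tanh r_0$. In particular, the Lee–Yang condition and the identity $Z(p^*h)=Z(h)^{\deg p}$ force $W^Z_X=W$.*

The proof rests on the Ehrenpreis conjecture, proved by Kahn and Markovic [KM].

In part (i) the limit is taken before the chiral part. For the standard models with $c=1$ and $c=1/2$ we can reverse the order without assuming the Lee–Yang condition, and along much more general sequences.

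Let $p_n:X_n\to X$ be coverings of degree $d_n$, and let $\operatorname{fix}_n(\gamma)$ be the number of sheets fixed by $\gamma\in\Gamma$. We call $p_n$ a *Benjamini–Schramm sequence* if $\operatorname{fix}_n(\gamma)/d_n\to0$ for every $\gamma\ne1$. This holds, for example, if the systole of $X_n$ tends to infinity. For real-analytic $\hat Z$ we shall see that
$$W^Z_{X_n}[p_n^*\mu]=d_nW[\mu]-\log R_n([\mu]),\qquad R_n(x)=\frac{\hat Z(p_n^*x,\overline{X_n})}{\hat Z(X_n)}.\tag{1.5}$$
Put $\mathcal T_r=\{[\mu]:\|\mu\|_\infty<r\}\subset\mathcal T(X)$. Denote by $s$ the squared compactification radius, normalized so that $s=1$ is self-dual.

**Theorem B.** *Let $p_n$ be any Benjamini–Schramm sequence.*

*(i) For the free boson, $d_n^{-1}W^Z_{X_n}[p_n^*\mu]\to W[\mu]$ uniformly for $\|\mu\|_\infty\le k<1$.*

*(ii) For the circle and $\mathbb Z_2$-orbifold theories with $s\neq1$, set $r=\sqrt{1-\min(s,1/s)^2}$. For the Ising model, set $r=\sqrt3/2$. Then $R_n$ (for the Ising model, $R_n^2$) is holomorphic on $\mathcal T(X)$, and*
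$$\frac1{d_n}\log|R_n|\to0,\qquad\frac1{d_n}\frac{dR_n}{R_n}\to0\qquad\text{in }L^1_{\rm loc}(\mathcal T_r).$$

The second limit says that the expectation value $\delta W^Z/\delta\mu$ of the stress-energy tensor, averaged over the sheets, tends to $\frac c{12\pi}\{f,z\}$.

The order of limits cannot be reversed for all theories. Let $b$ be the partition function of the free boson and $\tau$ the period matrix. Call a theory *holomorphically factorized* if
$$\hat Z=|\Theta|^2\big(b\sqrt{\det\operatorname{Im}\tau}\big)^c$$
with $\Theta$ holomorphic on Teichmüller space. The theta series of an even unimodular lattice of rank $c$ gives an example.

**Theorem C.** *Let $Z$ be holomorphically factorized with $c\neq0$, and let $p_n$ be a Benjamini–Schramm sequence. There are at most countably many $y\in\mathcal T(X)$ such that, with $y$ as base surface, $d_n^{-1}\log|R_n|\to0$ in $L^1$ near $y$.*

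The closest earlier results concern free fields. Determinant bundles over the system of all coverings were studied in [BNS]. Limits of normalized determinants were obtained in [Na, GLN, JSS]. Kim [Ki] extended the determinant of the Laplacian holomorphically to quasi-Fuchsian space, and McIntyre and Teo [MT] gave product formulas for the determinants on $n$-differentials, $n\ge2$. Theorem B(ii) requires, in addition, control of the sums over windings and spin structures at complex values of the metric.

The paper is organized as follows. In section 2 we identify $W$ with the chiral part of the Weyl anomaly, and in section 3 we prove Theorem A. Section 4 contains auxiliary estimates on determinants and theta series. We prove Theorem B in section 5 and Theorem C in section 6.

## 2. Generating functional and the Weyl anomaly

### 2.1.

It is pointed out in [AT2] that the computation of the general variation in [AT1] contains an error. We therefore derive what we need directly, from the Liouville action with a source for its stress-energy tensor (cf. [Ta]).

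Let $\sigma=\log\rho$, so that $\sigma_{z\bar z}=\rho/2$ and $\sigma_{zz}=\sigma_z^2/2$. For a complex function $u$ on $X$ set
$$I(u,\mu)=\int_X\Big[u_zu_{\bar z}+\rho(e^u-u-1)+2\mu\big(u_{zz}-\sigma_zu_z-\tfrac12u_z^2\big)\Big]d^2z .$$
With $\varphi=\sigma+u$, the coefficient of $2\mu$ is the quadratic differential $\varphi_{zz}-\frac12\varphi_z^2$. The Euler–Lagrange equation is
$$\partial(\varphi_{\bar z}-\mu\varphi_z-\mu_z)=\tfrac12e^\varphi.\tag{2.1}$$

**Lemma 2.1.** *Let*
$$u_\mu(z)=\log\frac{f_z(z)\,f'(\bar z)\,(z-\bar z)^2}{(f(z)-f(\bar z))^2},\qquad z\in\mathbb H,$$
*with the branch continued from $u_0=0$ along $t\mu$. Then $u_\mu$ is a function on $X$ solving (2.1), and*
$$W[\mu]=\frac c{24\pi}I(u_\mu,\mu),\qquad\delta W=\frac c{12\pi}\int_XT[\mu]\,\delta\mu\,d^2z .$$

*Proof.* The fraction is finite and nonzero, because $f$ is injective and is a local diffeomorphism off the real axis. It is $\Gamma$-invariant, because $f$ conjugates $\Gamma$ to a group of Möbius transformations. By the Ahlfors–Bers theorem [Ah] and interior elliptic regularity, it depends holomorphically on $\mu$ in the $C^\infty$ topology.

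We have
$$e^\varphi=\partial\Big(\frac{4f'(\bar z)}{f(z)-f(\bar z)}\Big).$$
The bracket is a Möbius function of $f$ whose coefficients are annihilated by $\partial$. Hence $\varphi_{zz}-\frac12\varphi_z^2=\{f,z\}$. The Beltrami equation gives
$$\varphi_{\bar z}-\mu\varphi_z-\mu_z=\frac{f''(\bar z)}{f'(\bar z)}+\frac{2f'(\bar z)}{f(z)-f(\bar z)},$$
and applying $\partial$ yields (2.1).

Thus $u_\mu$ is a critical point, and only the explicit dependence on $\mu$ contributes to the variation: $\delta I(u_\mu,\mu)=2\int_X T[\mu]\,\delta\mu\,d^2z$. Now integrate along $t\mu$, starting from $I(0,0)=0$. ∎

Together with the identity $(\bar\partial-\mu\partial-2\mu_z)T=\mu_{zzz}$ [AT1, Lemma 2.3], this shows that $W$ solves (1.1).

### 2.2.

**Proposition 2.2.** *The chiral part of $cL(h_\mu)$ converges for $\|\mu\|_\infty<1$ and equals $W[\mu]$.*

*Proof.* The function $u$ for which $e^uh$ is hyperbolic is the critical point of
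$$J(h,u)=\int\big(|du|_h^2+4K_hu+4e^u\big)dv_h-16\pi(g-1),$$
and the critical value is $96\pi L(h)$. For $h=h_{t\mu}$ this function $u(t)$ is smooth in $t$, by the implicit function theorem.

We compute with Taylor series in $t,\bar t$ modulo $\bar t$, and write $\nu=t\mu$. The metric becomes $\rho(dz+\nu\,d\bar z)d\bar z$, and
$$dv=\rho\,d^2z,\qquad|du|^2dv=4u_z(u_{\bar z}-\nu u_z)\,d^2z,\qquad K\,dv=\big(-\rho+2(\nu_z+\nu\sigma_z)_z\big)d^2z .$$
Two integrations by parts give $J(h_{t\mu},u)\equiv4I(u,t\mu)$.

Hence $u(t)$ modulo $\bar t$ is a formal solution $\sum_{j\ge1}u_jt^j$ of (2.1) with source $t\mu$. At order $j$ the equation expresses $(2\partial\bar\partial-\rho)u_j$ through $u_1,\dots,u_{j-1}$. This operator is injective, so the formal solution is unique. It is therefore the Taylor series of $u_{t\mu}$.

It follows that $cL(h_{t\mu})\equiv\frac c{24\pi}I(u_{t\mu},t\mu)=W[t\mu]$. The last function is holomorphic for $|t|<1/\|\mu\|_\infty$. ∎

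The map $\mu\mapsto[\mu]$ is holomorphic, and lifting $\mu$ to a covering multiplies (1.2) by the degree. So (1.3) and Proposition 2.2 give (1.5) for small $\mu$, whenever $\hat Z$ is real-analytic and $\hat Z(X_n)\ne0$. For larger $\mu$, formula (1.5) provides the analytic continuation.

## 3. The limit over all coverings

### 3.1.

We first compare neighborhoods of metrics with Teichmüller balls, uniformly in the covering.

**Lemma 3.1.** *Let $h$ be a conformal metric on $X$. There are $C,\epsilon_0>0$, depending only on $h$, such that for every covering $p:Y\to X$ and every $\epsilon<\epsilon_0$ the following hold.*

*(i) If $\|h'-p^*h\|_{C^2}\le\epsilon$, then $d_T([h'],Y)\le C\epsilon$ and $|L(h')/\deg p-L(h)|\le C\epsilon$.*

*(ii) Every point of $\mathcal T(Y)$ within distance $\epsilon$ of $Y$ is represented by a metric $h'$ with $\|h'-p^*h\|_{C^2}\le C\epsilon$.*

*Proof.* Let $e^uh$ be hyperbolic.

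(i) The identity map has dilatation $1+O(\epsilon)$, which bounds $d_T$. The metric $h''=e^{u\circ p}h'$ has curvature $-1+O(\epsilon)$. Let $e^wh''$ be hyperbolic, so that $\Delta w+2K_{h''}+2e^w=0$, where $\Delta\geq0$ is the Laplacian of $h''$. The maximum principle gives $w=O(\epsilon)$, and then $\Delta w=O(\epsilon)$. Therefore
$$96\pi L(h'')=\int(w\Delta w+4K_{h''}w)\,dv=O(\epsilon\deg p).$$
The cocycle property of $A$ gives $L(h')=A(h',u\circ p)+L(h'')$. Comparing integrands gives $A(h',u\circ p)=(L(h)+O(\epsilon))\deg p$.

(ii) We use Nehari's bound, the Schwarz lemma and the Ahlfors–Weill theorem [Ah], whose constants do not depend on the group. They show that the point is represented by $\nu=\rho^{-1}\bar q$, with $q$ a holomorphic quadratic differential on $Y$ and $\|\nu\|_\infty\le3\epsilon$. Cauchy's estimates on hyperbolic discs of radius $1$ in $\mathbb H$ bound the first two covariant derivatives of $\nu$ by $O(\epsilon)$. Take $h'=e^{-u\circ p}h_\nu$. ∎

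### 3.2.

We use the following theorem of Kahn and Markovic [KM]: *for any compact Riemann surfaces $X,X'$ of genus greater than one and any $\epsilon>0$, there are coverings $X_1\to X$ and $X_1'\to X'$ and an $e^{2\epsilon}$-quasi-conformal map $X_1\to X_1'$.*

*Proof of Theorem A.* (i) Denote the genus of $Y$ by $g_Y$, so that $g_Y-1=(g-1)\deg p$. Set
$$\kappa_\epsilon(X)=\limsup_{p:Y\to X}\ \sup_{d_T(Y',Y)\le\epsilon}\frac{\log|\hat Z(Y')|}{g_Y-1},\qquad\kappa(X)=\lim_{\epsilon\to0}\kappa_\epsilon(X).$$
By (1.3) and Lemma 3.1, the upper limit in (1.4) lies between
$$-cL(h)+(g-1)\kappa_{\epsilon/C}(X)-C|c|\epsilon\qquad\text{and}\qquad-cL(h)+(g-1)\kappa_{C\epsilon}(X)+C|c|\epsilon .$$
Hence $F(h)=cL(h)-(g-1)\kappa(X)$.

Let $X'$ be a second surface, of any genus, and choose $X_1,X_1'$ as above. The coverings of $X_1$ form a tail of the directed set of coverings of $X$, so $\kappa_\epsilon(X)=\kappa_\epsilon(X_1)$. The same holds for $X'$.

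The quasi-conformal map identifies the directed sets of $X_1$ and $X_1'$, and it lifts to corresponding coverings with the same dilatation. Since $\hat Z$ does not depend on the marking, the triangle inequality gives $\kappa_\epsilon(X)\le\kappa_{2\epsilon}(X')$. Letting $\epsilon\to0$ and exchanging the two surfaces, we get $\kappa(X)=\kappa(X')$.

Thus $\kappa$ is a constant. In particular it does not change with $\mu$, and Proposition 2.2 completes the proof of (i).

(ii) Recall that an $M$-quasi-conformal map changes the lengths of closed geodesics by a factor of at most $M$ [Wo]. Let $x$ have systole at least $2$, and let $\iota$ be a Teichmüller disc with $\iota(0)=x$. Then $\log\hat Z(\iota(t),\overline{\iota(\bar t')})$ is holomorphic in $(t,t')$ and bounded by $C(g-1)$ on a bidisc whose radius depends only on $r_0$. By the Schwarz lemma,
$$|\log\hat Z(y)-\log\hat Z(x)|\le C'(g-1)\,d_T(x,y)$$
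for all $y$ within a fixed distance of $x$, with $C'$ independent of the genus.

Since $\Gamma$ is residually finite, all coverings in some tail have systole at least $2$. So the supremum over $Y'$ may be dropped from the definition of $\kappa$. The argument of (i) applies equally to the lower limit. Thus the upper and lower limits of $\log\hat Z(Y)/(g_Y-1)$ are both independent of $X$. They agree for one surface, hence for all.

Consider the functions $\log\hat Z(p^*x,\overline{p^*y})/\deg p$ on the connected set $\{d_T(x,y)<r_0\}\subset\mathcal T(X)^2$. On each compact subset they are eventually defined and uniformly bounded. On the diagonal they tend to $\kappa(g-1)$. A polarization is determined by its diagonal values, so by Montel's theorem they converge locally uniformly to this constant. Put $y=X$ and use (1.5). ∎

## 4. Determinants and theta series on large coverings

### 4.1.

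Let $Y$ be a hyperbolic surface of genus $G$, and let $\zeta$ be the Riemann zeta function. Set $a_0=4\zeta'(-1)-\frac12+\log2\pi$.

Every line bundle $\mathcal L$ of degree $G-1$ is a product $\delta\chi$ of a spin structure $\delta$ and a unitary character $\chi$ of $H_1(Y,\mathbb Z)$. Give it the induced metric, and put $\square_{\mathcal L}=2\bar\partial^*\bar\partial$. We normalize the zeta-regularized determinants by
$$b(Y)=\Big(\frac{e^{a_0(G-1)}\operatorname{Area}(Y)}{2\det{}'\Delta}\Big)^{1/2},\qquad D(\mathcal L)=e^{-4\zeta'(-1)(G-1)}\det\square_{\mathcal L},$$
with $D(\mathcal L)=0$ if $\square_{\mathcal L}$ has a kernel.

In a symplectic basis, the Hodge norm of $v=(v',v'')\in H_1(Y,\mathbb R)$ is
$$\|v\|^2=(v'+\bar\tau v'')^t(\operatorname{Im}\tau)^{-1}(v'+\tau v'').\tag{4.1}$$
Each character $\eta\ne1$ of order two defines a double covering $\varpi:Y_\eta\to Y$. Put
$$\vartheta(s)=\sum_{v\in H_1(Y,\mathbb Z)}e^{-\pi s\|v\|^2},\qquad\vartheta_\eta(s)=\sum_{v\in H_1(Y_\eta,\mathbb Z),\ \varpi_*v=0}e^{-\pi s\|v\|^2/2}.$$
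The second series is the first one with $\tau$ replaced by the Prym period matrix $\Pi$, of size $G-1$.

We take the standard partition functions [AMV, DVV] as definitions of the models. The free boson is $\hat Z=b$, and
$$\hat Z_{\rm circ}=\sqrt s\,b(Y)\,\vartheta(s),\qquad\hat Z_{\rm orb}=4^{-G}\Big(\hat Z_{\rm circ}+\sum_{\eta\ne1}\frac{b(Y_\eta)}{b(Y)}\vartheta_\eta(s)\Big),\qquad\hat Z_{\rm Is}=4^{-G}\sum_\delta D(\delta)^{1/2}.\tag{4.2}$$
The Ising model has $c=1/2$ and the others have $c=1$. Factors depending only on $G$ do not affect $W^Z$.

Principally polarized lattices are isometric to their duals. Poisson summation therefore gives $\hat Z(s)=s^{1-G}\hat Z(1/s)$ for the circle and the orbifold, and we may assume $s\ge1$.

### 4.2.

For real characteristics $\alpha,\beta$ put
$$N[\alpha,\beta]=2^{G/2}(\det\operatorname{Im}\tau)^{1/2}\,\big|\theta[\alpha,\beta](0,\tau)\big|^2.$$
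Write $|\theta|^2$ as a double series, fix the difference $v''$ of the two indices, and apply Poisson summation to the remaining index. This gives
$$N[\alpha,\beta]=\sum_{v\in\mathbb Z^{2G}}(-1)^{v'\cdot v''}e^{2\pi i(v''\cdot\beta-v'\cdot\alpha)}e^{-\pi\|v\|^2/2}.$$
Characteristics label the bundles $\delta\chi$, and half-integer ones label the spin structures. In these terms
$$N(\delta\chi)=\sum_v(-1)^{q_\delta(v)}\chi(v)\,e^{-\pi\|v\|^2/2},\tag{4.3}$$
where $q_\delta$ runs over the quadratic refinements of the intersection form mod $2$.

Let $d\chi$ be the Haar probability measure and $\langle\cdot\rangle$ the average over $\delta$. For $\eta^2=1$ put $S_\eta=\sum_v\eta(v)e^{-\pi\|v\|^2}$. Orthogonality of characters gives
$$\int N\,d\chi=1,\qquad\int N(\delta\chi)N(\delta\chi\eta)\,d\chi=S_\eta,\qquad\langle N\rangle=\vartheta(2),\qquad\langle N(\delta)N(\delta\eta)\rangle=S_\eta^2.\tag{4.4}$$
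In the last average only pairs $v_1\equiv v_2 \pmod 2$ survive, and one substitutes $v_{1,2}=w_1\pm w_2$. These identities hold for any period matrix, in particular for $\Pi$.

We need the spin $1/2$ bosonization formula with its exact constant. Formula (1.3) and Corollary 1.4 of [We], in degree $G-1$, read
$$\det\square_{\mathcal L}=\big(2\sqrt\pi\,e^{6\zeta'(-1)-1/4}\big)^{G-1}\Big(\frac{\operatorname{Area}(Y)}{\det{}'\Delta}\Big)^{1/2}2^{-G/2}N(\mathcal L).$$
This is stated there for the Arakelov metric. By the Polyakov formulas, both sides are multiplied by $e^{A(h,u)}$ under $h\mapsto e^uh$, so it holds for the hyperbolic metric as well. If there is a kernel, both sides vanish. In our normalization the formula is
$$D(\mathcal L)=b(Y)\,N(\mathcal L).\tag{4.5}$$

The next identities are forms of known equivalences between $c=1$ models (cf. [DVV]). We prove them because the constants matter.

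**Lemma 4.1.** *For $\eta\neq1$ we have $b(Y_\eta)\,\vartheta_\eta(1)=b(Y)^2S_\eta$. Moreover, $\hat Z_{\rm Is}^2=2^{-1/2}\hat Z_{\rm orb}|_{s=2}$.*

*Proof.* Splitting sections into even and odd ones gives $D(\varpi^*(\delta\chi))=D(\delta\chi)D(\delta\chi\eta)$. Integrate over $\chi$ and use (4.3)–(4.5):
$$b(Y_\eta)\sum_{\varpi_*v=0}(-1)^{q(v)}e^{-\pi\|v\|^2/2}=b(Y)^2S_\eta,\qquad q=q_{\varpi^*\delta}.$$
In the standard homology basis of a double covering, $\ker\varpi_*$ is generated by differences $\gamma'-\gamma''$ of two disjoint lifts of a simple curve, and the intersection form on it is even. So $q$ is additive on $\ker\varpi_*$. It vanishes on the generators because it is invariant under the deck involution. This proves the first identity.

For the second we use the Schottky–Jung relations [FR]. Choose a basis in which $\eta$ has characteristic $\alpha=0$, $\beta=(\frac12,0,\dots,0)$. The relations state that the numbers
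$$\theta[(0,\alpha),(0,\beta)](0,\tau)\;\theta[(0,\alpha),(\tfrac12,\beta)](0,\tau)\qquad\text{and}\qquad\theta[\alpha,\beta](0,\Pi)^2$$
are proportional as $\alpha,\beta$ run over the half-integer characteristics of size $G-1$. Every other pair $\{\delta,\delta\eta\}$ contains an odd characteristic.

Thus, apart from zeros, the list of numbers $\sqrt{N(\delta)N(\delta\eta)}$ consists of two copies of the list $\lambda N_\Pi[\alpha,\beta]$, for some $\lambda\ge0$. Summing the squares and using (4.4), we get
$$4^GS_\eta^2=2\lambda^2\,4^{G-1}\vartheta_\eta(1)^2 .$$
By the first identity, $\lambda=\sqrt2\,b(Y_\eta)/b(Y)^2$. Summing the numbers themselves gives $\langle\sqrt{N(\delta)N(\delta\eta)}\rangle=\frac\lambda2\vartheta_\eta(2)$. Hence
$$\hat Z_{\rm Is}^2=4^{-G}b(Y)\sum_\eta\big\langle\sqrt{N(\delta)N(\delta\eta)}\big\rangle=4^{-G}\Big(b(Y)\vartheta(2)+\sum_{\eta\ne1}\frac{b(Y_\eta)}{\sqrt2\,b(Y)}\vartheta_\eta(2)\Big).\qquad∎$$

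### 4.3.

Fix a Benjamini–Schramm sequence $p_n$. The statement about $b$ in the next proposition is a special case of [GLN], which the proof recovers along the way.

**Proposition 4.2.** *Fix $M\ge1$. The quantities $\log b(Y)$, $\log b(Y_\eta)$, $\log\vartheta(1)$ and $\log\vartheta_\eta(1)$ are $o(d_n)$, uniformly over all $Y$ that are $M$-quasi-conformal to $X_n$ and over all $\eta\neq1$.*

*Proof.* The Selberg trace formulas [He, Sa] are
$$\operatorname{Tr}e^{-t\Delta}=(G-1)P_0(t)+e^{-t/4}E(t),\qquad\operatorname{Tr}e^{-t\square_{\mathcal L}}=(G-1)P_1(t)+E_{\mathcal L}(t),$$
where
$$P_0(t)=2e^{-t/4}\int_0^\infty\xi\tanh(\pi\xi)e^{-t\xi^2}d\xi,\qquad P_1(t)=2\int_0^\infty\xi\coth(\pi\xi)e^{-t\xi^2}d\xi,$$
$$E(t)=\frac1{\sqrt{4\pi t}}\sum_\gamma\frac{\ell(\gamma_0)\,e^{-\ell(\gamma)^2/4t}}{2\sinh(\ell(\gamma)/2)}.$$
The sum is over oriented closed geodesics of $Y$, and $\gamma_0$ is the primitive geodesic underlying $\gamma$. The series $E_{\mathcal L}$ has the same terms multiplied by phases, so $|E_{\mathcal L}|\le E$. Both $P_0$ and $P_1$ are $O(t^{-1/2})$ as $t\to\infty$.

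Compare lengths on $Y$ and $X_n$ by [Wo], and project the geodesics to $X$. This gives
$$E(t)\le\frac M{\sqrt{4\pi t}}\sum_{\gamma\subset X}\operatorname{fix}_n(\gamma)\frac{\ell(\gamma_0)\,e^{-\ell(\gamma)^2/4M^2t}}{2\sinh(\ell(\gamma)/2M)}.$$
The number of geodesics on $X$ grows at most exponentially with the length. By dominated convergence, $\int_0^{t_0}E\,dt/t=o(d_n)$ for every fixed $t_0$.

The contribution of $P_1$ to the spectral zeta function of $\square_{\mathcal L}$ at $w$ is $G-1$ times
$$4\int_0^\infty\frac{\xi^{1-2w}\,d\xi}{e^{2\pi\xi}-1}=-\frac{2\zeta(2w-1)}{\cos\pi w}.$$
So $P_1$ contributes $4\zeta'(-1)(G-1)$ to $\log\det\square_{\mathcal L}$, which is exactly the term removed in the definition of $D$. The heat trace is positive, so $E_{\mathcal L}\ge-(G-1)P_1$. When there is no kernel we obtain
$$\log D(\mathcal L)=-\int_0^\infty E_{\mathcal L}\frac{dt}t\le\int_0^{t_0}E\,\frac{dt}t+(G-1)\int_{t_0}^\infty P_1\frac{dt}t .$$

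For the scalar Laplacian the corresponding formula is [Na, §2], with $\gamma_E$ Euler's constant,
$$\log\det{}'\Delta-a_0(G-1)=\gamma_E+\log t_0-\int_0^{t_0}e^{-t/4}E\,\frac{dt}t-\int_{t_0}^\infty(e^{-t/4}E-1)\frac{dt}t .$$
Since $E\ge0$ and $\operatorname{Tr}e^{-t\Delta}\ge1$, the right side is at most $\gamma_E+\log t_0+(G-1)\int_{t_0}^\infty P_0\,dt/t$.

Letting $n\to\infty$ and then $t_0\to\infty$, we get two one-sided bounds:
$$\max_{\mathcal L}D(\mathcal L)\le e^{o(d_n)},\qquad b(Y)^{-1}\le e^{o(d_n)}.$$
On the other hand, (4.4) and (4.5) give
$$1\le\vartheta(1)=\int N^2d\chi\le\max N=\frac{\max D}{b(Y)}.$$
Together these show that $\log\vartheta(1)$ and $\log b(Y)$ are $o(d_n)$.

The surface $Y_\eta$ is $M$-quasi-conformal to a double covering of $X_n$. On that covering the proportion of sheets fixed by $\gamma$ is at most $\operatorname{fix}_n(\gamma)/d_n$. So the same argument gives $\log b(Y_\eta)=o(d_n)$, uniformly in $\eta$. Finally, Lemma 4.1 gives $1\le\vartheta_\eta(1)\le b(Y)^2\vartheta(1)/b(Y_\eta)$. ∎

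The theta series decrease in $s$ and are at least $1$. Hence, with the same uniformity,
$$\log\hat Z(Y)=o(d_n)\tag{4.6}$$
for all the models of 4.1 with $s\geq1$. In particular, they all have extensive free energy in the sense of Theorem A.

## 5. Generating functionals of the $c=1$ and Ising theories

### 5.1.

We now pass to polarizations. For period matrices $\tau,\tau_0$ define the Cayley transform
$$B=(\tau'+i)^{-1}(\tau'-i),\qquad\tau'=(\operatorname{Im}\tau_0)^{-1/2}(\tau-\operatorname{Re}\tau_0)(\operatorname{Im}\tau_0)^{-1/2}.$$
It is holomorphic in $\tau$, vanishes at $\tau_0$, and has operator norm less than $1$. The difference $\log\det\operatorname{Im}\tau-\log\det(1-B\bar B)$ is pluriharmonic in $\tau$.

Put $\Phi=\log(b\sqrt{\det\operatorname{Im}\tau})$. By the local index theorem [ZT], $\partial\bar\partial\Phi$ is a nonzero multiple of the Weil–Petersson form, with a coefficient independent of the genus. Lifting to a covering multiplies that form by the degree. Therefore
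$$d_n^{-1}\Phi(p_n^*x)-\Phi(x)\quad\text{is pluriharmonic on }\mathcal T(X).\tag{5.1}$$

**Lemma 5.1.** *The functions $\beta_n(x)=d_n^{-1}\log b(p_n^*x)$ have polarizations on $\mathcal T(X)^2$, and these tend to zero locally uniformly.*

The existence of the polarization is due to Kim [Ki], who uses the same splitting of $\log b$.

*Proof.* Let $B_n(x)$ be the Cayley transform of $\tau(p_n^*x)$ with $\tau_0=\tau(X_n)$. The Schwarz lemma gives $\|B_n([\mu])\|\le\|\mu\|_\infty$. The matrices have size at most $gd_n$, so the functions
$$k_n(x,\bar y)=\frac1{2d_n}\operatorname{tr}\log\big(1-B_n(x)\overline{B_n(y)}\big)$$
are locally bounded, uniformly in $n$.

Since $\mathcal T(X)$ is simply connected, (5.1) gives
$$\beta_n(x)+k_n(x,\bar x)=\Phi(x)+2\operatorname{Re}H_n(x),$$
with $H_n$ holomorphic and $H_n(X)$ real. By Proposition 4.2, $\beta_n\to0$ locally uniformly. So the real parts of $H_n$ are locally uniformly bounded. By the Borel–Carathéodory inequality, so are the $H_n$.

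Thus $\Psi_n=H_n(x)+\overline{H_n(y)}-k_n(x,\bar y)$ is a normal family, and its diagonal values $\beta_n-\Phi$ tend to $-\Phi$. It therefore converges to the polarization $\Psi$ of $-\Phi$. The polarization of $\beta_n$ is $\Psi_n-\Psi$, which tends to zero. ∎

### 5.2.

For two points $x,y$ of one Teichmüller space, the polarization of (4.1) is
$$Q_v(x,\bar y)=\big(v'+\overline{\tau(y)}v''\big)^t\Big(\frac{\tau(x)-\overline{\tau(y)}}{2i}\Big)^{-1}\big(v'+\tau(x)v''\big).$$
We compare its real part with the Hodge norm on a surface halfway between $x$ and $y$. The symmetrization of Harnack's inequality used below is borrowed from Smirnov's work on quasicircles [Sm].

**Lemma 5.2.** *Let $\mu$ be a Beltrami coefficient on $Y$ with $0<k=\|\mu\|_\infty<1$. Write $k=2a/(1+a^2)$ with $0<a<1$, and put $m=[a\mu/k]\in\mathcal T(Y)$. Then for all real $v$,*
$$\operatorname{Re}Q_v([\mu],\overline Y)\ge\sqrt{1-k^2}\,\|v\|_m^2 .$$

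*Proof.* We first show that $\operatorname{Re}Q_v>0$ for $v\ne0$. Put $\tau=\tau(x)$, $\tau_0=\tau(y)$, $\xi=v'+\tau_0v''$ and $w=(\operatorname{Im}\tau_0)^{-1/2}\xi$. Then
$$v'+\tau v''=(\tau-\bar\tau_0)(2i\operatorname{Im}\tau_0)^{-1}\xi-(\tau-\tau_0)(2i\operatorname{Im}\tau_0)^{-1}\bar\xi .$$
Substituting gives $Q_v=|w|^2-\bar w^tB\bar w$, and so
$$\operatorname{Re}Q_v(x,\bar y)\ge(1-\|B\|)\,\|v\|_y^2.\tag{5.2}$$

Consider the holomorphic disc
$$\iota(t)=\Big[\frac{t+a}{1+at}\cdot\frac\mu k\Big],\qquad|t|<1.$$
It satisfies $\iota(-a)=Y$, $\iota(0)=m$ and $\iota(a)=[\mu]$. The function $Q_v(\iota(t),\overline{\iota(-\bar t)})$ is holomorphic in $t$, so its real part $\phi(t)$ is positive and harmonic.

Since $Q_v(y,\bar x)=\overline{Q_v(x,\bar y)}$, we have $\phi(-a)=\phi(a)$. The even part of $\phi$ is a positive harmonic function of $t^2$. Applying Harnack's inequality to it gives
$$\phi(a)\ge\frac{1-a^2}{1+a^2}\,\phi(0)=\sqrt{1-k^2}\,\|v\|_m^2.\qquad∎$$

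### 5.3.

*Proof of Theorem B.* Part (i) follows from (1.5) and Lemma 5.1 with $y=X$.

For part (ii), first take the circle or the orbifold with $s>1$. The polarizations of $\vartheta$ and $\vartheta_\eta$ are obtained by replacing $\|v\|^2$ by $Q_v$. By (5.2) these series converge locally uniformly. Together with Lemma 5.1, this shows that $R_n$ is holomorphic on $\mathcal T(X)$.

Let $k=\|\mu\|_\infty<r$, so that $s\sqrt{1-k^2}>1$. Apply Lemma 5.2 to the lifts of $\mu$ to $X_n$ and to its double coverings. At the pair $(p_n^*[\mu],X_n)$, the polarizations of $\vartheta(s)$ and $\vartheta_\eta(s)$ are then bounded in modulus by the values of $\vartheta(1)$ and $\vartheta_\eta(1)$ on the midpoint surface. That surface is $M$-quasi-conformal to $X_n$ with $M=(1+r)/(1-r)$. By Proposition 4.2 these values are $e^{o(d_n)}$, uniformly in $\mu$ and $\eta$.

By Lemma 5.1, the polarization of $\log b(Y)$ is $o(d_n)$ on the relatively compact set $\mathcal T_r$. The same holds for $\log b(Y_\eta)$, uniformly in $\eta$, because every choice of double coverings of the $X_n$ is again a Benjamini–Schramm sequence.

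The orbifold partition function (4.2) is an average of $4^G$ terms, each of which we have now bounded. For the denominator of $R_n$ we use (4.6). In both models the plurisubharmonic functions $\psi_n=d_n^{-1}\log|R_n|$ therefore satisfy
$$\sup_{\mathcal T_r}\psi_n\le o(1),\qquad\psi_n(X)=0 .$$

The Bers embedding realizes $\mathcal T_r$ as a connected open subset of $\mathbb C^{3g-3}$. We apply the compactness theorem for subharmonic functions [Hö, Theorems 3.2.12 and 3.2.13]. It concerns a sequence that is locally bounded above and does not tend to $-\infty$ locally uniformly. Such a sequence has a subsequence converging in $L^1_{\rm loc}$, together with its first derivatives, to a subharmonic function $\psi$. Along that subsequence $\limsup\psi_n\le\psi$ pointwise.

In our case any such limit satisfies $\psi\le0$ and $\psi(X)\ge0$. By the maximum principle $\psi\equiv0$. Hence the whole sequence and its first derivatives tend to zero in $L^1_{\rm loc}(\mathcal T_r)$. Since $2\partial\psi_n=d_n^{-1}dR_n/R_n$, both limits follow.

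For the Ising model, Lemma 4.1 shows that $\hat Z_{\rm Is}$ is positive and real-analytic. It also shows that $R_n^2$ is the function $R_n$ of the orbifold with $s=2$. This gives $r=\sqrt3/2$. ∎

**Remark 5.3.** The same proof applies to the sigma model on a flat torus of any dimension $c$, without $B$-field, whose Gram matrix has least eigenvalue $s>1$ in self-dual units. Diagonalize the Gram matrix and apply Lemma 5.2, which holds for real $v$. This bounds the polarized winding sum by the value of $\vartheta(1)^c$ on the midpoint surface.

## 6. Holomorphically factorized theories. Discussion and conclusions

### 6.1.

*Proof of Theorem C.* By (5.1) we can write $\hat Z(p_n^*x)=e^{cd_n\Phi(x)}|\Theta_n(x)|^2$, with $\Theta_n$ holomorphic on $\mathcal T(X)$. Let $R_n^y$ be the function (1.5) for the base surface $y$. It is defined when $\Theta_n(y)\neq0$, and polarizing gives
$$\frac2{d_n}\log|R_n^y(x)|=\frac1{d_n}\log\frac{\hat Z(p_n^*x)}{\hat Z(p_n^*y)}-c\,\mathcal D(x,y).\tag{6.1}$$
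Here
$$\mathcal D(x,y)=\Phi(x)+\Phi(y)-2\operatorname{Re}\Phi(x,\bar y)$$
is Calabi's diastasis. As a function of $x$ it has a critical point at $y$, whose Hessian is a nonzero multiple of the Weil–Petersson metric. This critical point is therefore isolated.

Let $\mathcal E$ be the set of base surfaces for which the convergence holds. Take $y\in\mathcal E$, and let $y'\in\mathcal E$ lie in the neighborhood of $y$ on which it holds. Subtract the identities (6.1) for $y$ and $y'$. Near $y'$, the function $\mathcal D(\cdot,y)-\mathcal D(\cdot,y')$ is then an $L^1$ limit of constants, hence constant. So $y'$ is a critical point of $\mathcal D(\cdot,y)$.

If $y'$ is close enough to $y$, this forces $y'=y$. Thus every point of $\mathcal E$ is isolated, and $\mathcal E$ is at most countable. ∎

### 6.2.

The conjecture of [AT1] was stated informally, and Theorem A is our formulation of it. On a fixed surface the Ward identity leaves a function of the moduli undetermined. The Ehrenpreis property makes the contribution of this function to the free energy per sheet constant, and what remains is the quasi-Fuchsian functional. Theorem C shows that, for a general theory, the limit has to be taken before the chiral part.

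Several questions remain open. Finiteness of $\kappa$ is a hypothesis in Theorem A(i), which we have verified for the models of 4.1. At the self-dual radius that theorem applies, but the ball in Theorem B shrinks to a point. We do not know whether the radii in Theorem B are optimal.

Finally, by the Poincaré–Lelong formula, Theorem B implies that the zero divisor of $R_n$ has volume $o(d_n)$ on compact subsets of $\mathcal T_r$. We have not shown that it is empty there. If it is, then Harnack's inequality makes the convergence locally uniform.
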